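\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[hmargin={3.5cm,3.0cm},vmargin={3.5cm,3.5cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{observation}[theo]{Observation}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Ktop}{K^{\mathrm{top}}}
\DeclareMathOperator{\End}{End}
\usepackage{xspace}
\def\lcsc{l.c.s.c.\@\xspace}

\begin{document}

\title[Uniform embedding and Bott periodicity]
{Uniform embedding and Bott periodicity for locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
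Deprez and Li \cite{DL15} proved that a uniform embedding of a second countable
locally compact group into Hilbert space forces its Baum-Connes assembly map to
be split-injective, for all separable coefficients. Their proof rests on Tu's
theorem for groupoids with the Haagerup property \cite{Tu99}. We give a short
proof that uses no groupoids and no Dirac element in infinite dimensions. From
the embedding we write down a proper algebra and a Bott element, and we check on
compact subgroups, by finite-dimensional Bott periodicity, that this element
induces an isomorphism.
\end{abstract}
\maketitle

\section{Introduction}

The link between uniform embeddings into Hilbert space and the Novikov conjecture
was proposed by Gromov and established by Yu \cite{Yu00}. Higson \cite{H00} then
found a way to split the Baum-Connes assembly map \cite{BCH94} by letting the
group act on a compact convex space. With this method, split-injectivity with
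coefficients was obtained for uniformly embeddable discrete groups by Skandalis,
Tu and Yu \cite{STY02}, and for locally compact groups that are amenable at
infinity by Chabert, Echterhoff and Oyono-Oyono \cite{CEO04}. The theorem of
Deprez and Li \cite[Theorem 3.5]{DL15} contains both results: it covers every
locally compact second countable (\lcsc) group $G$ that embeds uniformly into
Hilbert space. We reprove it in full as theorem \ref{thm:BC}.

The proof in \cite{DL15} has a geometric half and an analytic half. The first
makes the embedding continuous, smooths the associated kernel, extends it to a
compactification of $G$, passes to a metrizable quotient and then to the
probability measures on that quotient. The second compares the assembly map of
$G$ with that of a transformation groupoid, and applies Tu's theorem \cite{Tu99}
and the going-down principle of \cite{CEO04}. Most of the difficulty lies in Tu's
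theorem, the groupoid version of the Higson-Kasparov theorem \cite{HK01}. It
requires a Dirac element for a field of infinite-dimensional Hilbert spaces, and
a proof that this element inverts the Bott element in groupoid-equivariant
$KK$-theory.

We replace the geometric half by one lemma, which produces a compact convex set
$X$ of inner products on a fixed space of functions on $G$, and we remove Tu's
theorem altogether. Clifford multiplication with respect to these inner products
generates a proper $G$-algebra $P$ with a Bott element. For the action of a
compact subgroup, $P$ is an increasing limit of matrix algebras over spaces
$X\times\R\times\C^n$, and the Bott element is the classical one on each of them.
This is all that a splitting needs. Besides the formalism of Kasparov theory
\cite{Ka88}, we quote three results: finite-dimensional Bott periodicity, the
going-down principle, and the bijectivity of assembly for proper coefficients.
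The first concerns compact groups and the other two hold for all \lcsc groups.
So every step that involves the embedding is carried out below.

Several ideas are borrowed. The use of convexity is Higson's \cite{H00}. The
algebra $P$ and its Bott element are versions of those in \cite{HKT98,HK01,Tu99}.
Defining such an algebra by functional calculus inside a product is due to Gong,
Wu and Yu \cite{GWY21}, and for continuous fields to Gong, Wu, Xie and Yu
\cite{GWXY23}. The closest precedent for our strategy is the work of Kasparov and
Yu \cite{KY12}, who prove injectivity for discrete groups with a Bott map and no
Dirac element; see also \cite{De22}, and \cite{GWY21,GWXY23,TY26} for rational
injectivity. Willett and Yu \cite{WY20} have given a more elementary proof of the
coarse theorem of \cite{Yu00}. What we add is the choice of $X$. It takes care of
the continuity questions for locally compact groups, and it makes the
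finite-dimensional pieces of $P$ into trivial bundles, which can be computed by
hand.

\section{A proper algebra from a uniform embedding}

This section contains the construction of the space $X$, the algebra $P$ and the
Bott element $\beta$. Throughout, $G$ is a \lcsc group with a left Haar measure
$ds$, and $g\to\infty$ means that $g$ leaves every compact subset of $G$. The
following is a restatement of \cite[Definition 3.1]{DL15}.

\begin{defi}\label{def:ue}
Let $H$ be a Hilbert space. A map $u:G\to H$, not necessarily measurable, is a
\emph{uniform embedding} if
\begin{itemize}
\item[a)] $R_L=\sup\{\norm{u(rs)-u(r)}: r\in G,\ s\in L\}$ is finite for each
compact $L\subseteq G$;
\item[b)] $\inf_{r\in G}\norm{u(rg)-u(r)}\to\infty$ as $g\to\infty$.
\end{itemize}
\end{defi}

Until theorem \ref{thm:BC}, we fix a uniform embedding $u$ and assume that $G$ is
not compact. After complexifying, $H$ is a complex Hilbert space. Consider the
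infinite-dimensional complex vector space $V$ and the affine space $E$ over it,
\[
V=\Bigl\{v\in C_c(G):\int_G v(s)\,ds=0\Bigr\},\qquad
E=\Bigl\{a\in C_c(G):\int_G a(s)\,ds=1\Bigr\}.
\]
The group acts on both by left translation, and on Hermitian forms on $V$ by
$(gq)(v,w)=q(g^{-1}v,g^{-1}w)$. We give the space of forms the topology of
pointwise convergence. For an inner product $q$, we write
$\norm{v}_q=q(v,v)^{1/2}$.

\begin{lem}\label{lem:X}
There is a non-empty, compact, convex, $G$-invariant set $X$ of inner products on
$V$ with the following properties.
\begin{itemize}
\item[$1)$] For each compact $L\subseteq G$ there is a constant $C_L$ with
$\norm{v}_q\leq C_L\norm{v}_\infty$ for all $q\in X$ and all $v\in V$ supported
in $L$.
\item[$2)$] For all $a,b\in E$, we have $\inf_{q\in X}\norm{a-gb}_q\to\infty$ as
$g\to\infty$.
\end{itemize}
\end{lem}
\begin{proof}
Cover $G$ by a sequence of translates $s_nC$ of a compact neighborhood $C$ of the
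identity, and replace $u(s)$ by $u(s_n)$, where $n$ is least with $s\in s_nC$.
This moves $u$ by at most $R_C$, so we may assume that $u$ is Borel with
countable range. As $u$ is bounded on compact sets, we can define
$T\xi=\int_G\xi(s)u(s)\,ds$ for $\xi\in C_c(G)$. If $\xi$ is supported in $L$ and
$r\in G$, then
\begin{equation}\label{eq:T}
\Bigl\lVert T(r\xi)-u(r)\int_G\xi(s)\,ds\Bigr\rVert
=\Bigl\lVert\int_G\xi(s)\bigl(u(rs)-u(r)\bigr)\,ds\Bigr\rVert
\leq R_L\norm{\xi}_1 .
\end{equation}
Let $X$ be the closed convex hull of the forms
\[
q_r(v,w)=\ip{T(rv)}{T(rw)}+\ip{v}{w}_{L^2(G)},\qquad r\in G.
\]
It is invariant because $gq_r=q_{rg^{-1}}$. Let $v\in V$ and $a,b\in E$ be
supported in $L$. By \eqref{eq:T}, each of the forms $q=q_r$ satisfies
\begin{gather*}
\norm{v}_2^2\leq q(v,v)\leq R_L^2\norm{v}_1^2+\norm{v}_2^2,\\
\norm{a-gb}_q\geq\inf_{s\in G}\norm{u(sg)-u(s)}-R_L(\norm{a}_1+\norm{b}_1).
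\end{gather*}
Upper and lower bounds on a value $q(w,w)$ pass to the closed convex hull, so
these inequalities hold for all $q\in X$. They give 1) and 2), and show that each
$q\in X$ is positive definite. Finally, $X$ is closed and pointwise bounded,
hence compact by Tychonoff's theorem.
\end{proof}

From now on, $V$ and $E$ carry the metric given by the $G$-invariant norm
$\norm{v}_X=\sup_{q\in X}\norm{v}_q$. By property 1) they are separable, and
their orbit maps are continuous, since functions in $C_c(G)$ are uniformly
continuous. The functions $q\mapsto\norm{v}_q$ separate the points of $X$, so
together with $1$ they generate $C(X)$. They depend continuously and
equivariantly on $v$. Hence $C(X)$ is separable and $G$ acts continuously on it.

\begin{observation}
Lemma \ref{lem:X} already yields the convex $G$-space to which Tu's theorem is
applied in \cite{DL15}. Indeed, for $a\in E$ the function
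$\psi(q,g)=\norm{a-ga}_q^2$ on $X\rtimes G$ is continuous and proper, and it is
conditionally of negative type because
$\psi(s^{-1}q,s^{-1}t)=\norm{sa-ta}_q^2$. We will not use this.
\end{observation}

For $q\in X$, let $\Lambda_q$ be the Hilbert space completion of the exterior
algebra of $(V,q)$. For $v\in V$, let $c_q(v)$ be the sum of the operator
$\eta\mapsto v\wedge\eta$ on $\Lambda_q$ and its adjoint. Recall that $c_q(v)$ is
self-adjoint, odd, real-linear in $v$, and satisfies $c_q(v)^2=\norm{v}_q^2$.

Let $M=\prod_{(q,x)\in X\times E}B(\Lambda_q)$ be the C$^*$-algebra of all
bounded families of operators. Its center contains $C(X)$. The group acts on $M$
through its action on $X\times E$ and the induced unitaries
$\Lambda_q\to\Lambda_{gq}$. For $a\in E$, consider the family
\[
D_a(q,x)=c_q(x-a).
\]
For $f\in C_b(\R)$, pointwise functional calculus gives $f(D_a)\in M$, and
$gf(D_a)=f(D_{ga})$. If $f$ is even, then $f(D_a)$ is the scalar function
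$f(\norm{x-a}_q)$.

\begin{defi}
Let $P\subseteq M$ be the C$^*$-algebra generated by the elements $hf(D_a)$, with
$h\in C(X)$, $f\in C_0(\R)$ and $a\in E$.
\end{defi}

A $G$-C$^*$-algebra $B$ is \emph{proper} if there are a locally compact proper
$G$-space $Z$ and an equivariant $*$-homomorphism from $C_0(Z)$ to the central
multipliers of $B$ such that $C_0(Z)B$ is dense in $B$. We put
$\chi(t)=\frac2\pi\arctan t$.

\begin{pro}\label{pro:P}
The algebra $P$, with the trivial grading, is a separable proper
$G$-C$^*$-algebra. The pair $(P,\chi(D_a))$ is an odd Kasparov cycle, and its
class $\beta\in KK_1^G(\C,P)$ does not depend on $a\in E$.
\end{pro}
\begin{proof}
\textbf{Step 1:} Separability and continuity.
Since $D_b-D_a=c_q(a-b)$, the resolvent identity gives
\begin{equation}\label{eq:res}
\norm{(D_a\pm i\lambda)^{-1}-(D_b\pm i\lambda)^{-1}}
\leq\lambda^{-2}\norm{a-b}_X\qquad(\lambda>0).
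\end{equation}
The functions $(t\pm i)^{-1}$ generate $C_0(\R)$, so $a\mapsto f(D_a)$ is norm
continuous for each $f\in C_0(\R)$. Thus $P$ is separable and the action on $P$
is continuous.

\textbf{Step 2:} Properness.
If $f$ is supported in $[-R,R]$, then $f(D_b)$ vanishes at $(q,x)$ unless
$\norm{x-b}_q\leq R$. We use this twice. First, let $f_n\in C_c(\R)$ be even,
with $0\leq f_n\leq1$ and $f_n=1$ on $[-n,n]$. Then $f_n(D_a)f(D_b)=f(D_b)$ once
$n\geq R+\norm{a-b}_X$. Therefore
\begin{equation}\label{eq:au}
(f_n(D_a))_n\text{ is an approximate unit of }P,\text{ for each }a\in E.
\end{equation}
Second, let $\mathcal Z$ be the $*$-algebra generated by the $f(D_a)$ with
$a\in E$ and $f\in C_c(\R)$ even. Its closure is an invariant central subalgebra
$C_0(Z)$ of $P$, and $C_0(Z)P$ is dense by \eqref{eq:au}. If $f,f'$ are supported
in $[-R,R]$, then $f(D_a)f'(D_{gb})=0$ as soon as $\inf_q\norm{a-gb}_q>2R$. So by
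lemma \ref{lem:X}, each $\zeta\in\mathcal Z$ satisfies $\zeta\cdot g\zeta=0$ for
all $g$ outside a compact set. Given a compact $C\subseteq Z$, we find by density
a $\zeta\in\mathcal Z$ without zeros on $C$. Hence $C\cap gC=\emptyset$ for all
$g$ outside a compact set, and $Z$ is a proper $G$-space.

\textbf{Step 3:} The Bott element.
Apply the formula
\[
\chi(t)=\frac1\pi\int_1^\infty
\bigl((t+i\lambda)^{-1}+(t-i\lambda)^{-1}\bigr)\,d\lambda
\]
pointwise to $D_a$ and $D_b$, and subtract. The resulting integrand is a
continuous $P$-valued function of $\lambda$, and it is norm integrable by
\eqref{eq:res}. We get
\begin{equation}\label{eq:chi}
\chi(D_a)-\chi(D_b)\in P,\qquad\norm{\chi(D_a)-\chi(D_b)}\leq\norm{a-b}_X .
\end{equation}
Put $F=\chi(D_a)$. Since $\chi(D_b)\,hf(D_b)=h(\chi f)(D_b)$ lies in $P$, so does
$F\,hf(D_b)$. Thus $F$ is a self-adjoint multiplier of $P$, and
$F^2-1=(\chi^2-1)(D_a)\in P$. By \eqref{eq:chi}, the map
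$g\mapsto gF-F=\chi(D_{ga})-\chi(D_a)$ is continuous with values in $P$. So
$(P,F)$ is a cycle, and changing $a$ perturbs $F$ by an element of $P$.
\end{proof}

\section{Split-injectivity of the assembly map}

We first compute the effect of $\beta$ on compact subgroups, and then deduce the
main result, theorem \ref{thm:BC}. Tensor products of C$^*$-algebras are minimal
and carry the diagonal action.

\begin{theo}\label{thm:compact}
Let $K\subseteq G$ be a compact subgroup and $A$ a separable $K$-C$^*$-algebra.
The Kasparov product with $1_A\otimes\beta$ is an isomorphism
\[
KK^K_*(\C,A)\to KK^K_{*+1}(\C,A\otimes P).
\]
\end{theo}

Averaging over $K$, we choose a $K$-fixed point $a\in E$. This gives a
$K$-equivariant $*$-homomorphism
\[
\varphi:C_0(\R)\to P,\qquad\varphi(f)=f(D_a).
\]
For a finite-dimensional $K$-invariant complex subspace $W\subseteq V$, let
$P_W\subseteq P$ be the C$^*$-algebra generated by the $hf(D_{a+w})$ with
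$h\in C(X)$, $f\in C_0(\R)$ and $w\in W$. It is $K$-invariant and contains the
range of $\varphi$. We give $W$ the inner product of $L^2(G)$. We write $c(y)$,
$y\in W$, for the corresponding operators on the exterior algebra $\Lambda W$,
and $\varepsilon$ for its grading operator.

\begin{lem}\label{lem:fd}
There is a $K$-equivariant isomorphism
\[
P_W\cong C_0(X\times\R\times W,\End\Lambda W)
\]
that takes $\varphi(f)$ to the function $(q,t,y)\mapsto f(t\varepsilon+c(y))$.
Here $K$ acts trivially on $\R$.
\end{lem}
\begin{proof}
For $q\in X$, let $S_q$ be the positive operator on $W$ with
$\norm{S_qw}_2=\norm{w}_q$. It is invertible because $q$ is definite, it is
continuous in $q$, and $S_{kq}=kS_qk^{-1}$ for $k\in K$. On
$Y=X\times\R\times W$ we define
\[
B_w(q,t,y)=t\varepsilon+c(y-S_qw),\qquad w\in W.
\]
We have $B_w^2=t^2+\norm{y-S_qw}_2^2$, so the elements $hf(B_w)$ generate a
C$^*$-subalgebra $Q$ of $C_0(Y,\End\Lambda W)$.

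\textbf{Step 1:} The rule $hf(D_{a+w})\mapsto hf(B_w)$ defines an isomorphism
$P_W\to Q$.\\
Fix $(q,x)\in X\times E$. Let $W^\perp\subseteq V$ be the $q$-orthogonal
complement of $W$, and write $x-a=S_q^{-1}y+z$ with $y\in W$ and $z\in W^\perp$.
The wedge product and $S_q$ identify $\Lambda_q$ with
$\Lambda W\otimes\Lambda'$, where $\Lambda'$ is the completed exterior algebra of
$(W^\perp,q)$. In this picture,
\[
D_{a+w}(q,x)=c(y-S_qw)\otimes1+\varepsilon\otimes c_q(z).
\]
The self-adjoint operator $c_q(z)$ on $\Lambda'$ is odd with square
$\norm{z}_q^2$, so its spectrum is exactly $\{\pm\norm{z}_q\}$. Splitting
$\Lambda'$ into eigenspaces, we see that $D_{a+w}(q,x)$ is a direct sum of copies
of $B_w(q,\norm{z}_q,y)$ and $B_w(q,-\norm{z}_q,y)$, where both occur and the
decomposition does not depend on $w$. Since $W^\perp\neq0$, every point of $Y$
arises from some $(q,x)$. So a $*$-polynomial in the generators has the same norm
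in $P_W$ as in $Q$, and the rule extends to an isomorphism. It is equivariant,
since on both sides $k\in K$ replaces $h$ and $w$ by $kh$ and $kw$. It takes
$\varphi(f)$ to $f(B_0)$.

\textbf{Step 2:} We have $Q=C_0(Y,\End\Lambda W)$.\\
For even $f$, the generators $hf(B_w)$ are scalar functions, even in $t$. They
have no common zero. They separate the points of $X\times[0,\infty)\times W$,
because the numbers $t^2+\norm{y-v}_2^2$, $v\in W$, determine $y$ and $|t|$. By
the Stone-Weierstrass theorem, $Q$ contains the algebra $\mathcal E$ of all
functions in $C_c(Y)$ that are even in $t$.

Let $\mathcal N$ be the set of continuous maps $N:Y\to\End\Lambda W$ with
$\mathcal EN\subseteq Q$. It is an algebra, as each element of $\mathcal E$ is a
product of two elements of $\mathcal E$. It contains the continuous scalar
functions of $(q,y)$. It also contains $B_w$: for $\zeta\in\mathcal E$ we have
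$\zeta B_w=\zeta f(B_w)$, where $f\in C_0(\R)$ is the identity on a large
interval. Hence $c(S_qw)=B_0-B_w\in\mathcal N$. If $(w_j)$ is a real basis of
$W$, then so is $(S_qw_j)$. Expanding in this basis, with coefficients that are
continuous in $(q,y)$, we find that $\mathcal N$ contains $c(y)$ and all the
constants $c(v)$, $v\in W$. These constants span the creation and annihilation
operators, so they generate $\End\Lambda W$. In particular
$t=(B_0-c(y))\varepsilon\in\mathcal N$. Thus $Q$ contains
$(\mathcal E+t\mathcal E)\otimes\End\Lambda W$, which is dense by the
Stone-Weierstrass theorem.
\end{proof}

We recall the classical periodicity theorem.

\begin{theo}[{\cite{At68}, \cite[\S5]{Ka80}}]\label{thm:Bott}
Let $W$ be a finite-dimensional unitary representation of a second countable
compact group $K$. The class $\tau\in KK_1^K(\C,C_0(\R))$ of $(C_0(\R),\chi)$ is
invertible. So is the class in $KK_0^K(\C,C_0(W))$ of the module
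$C_0(W,\Lambda W)$, graded by $\varepsilon$, with the operator $\chi(c(y))$.
\end{theo}

\begin{proof}[Proof of theorem \ref{thm:compact}]
By \eqref{eq:au}, $\varphi$ is nondegenerate. So $\varphi_*(\tau)$ is represented
by $(P,\chi(D_a))$, and it is the restriction of $\beta$ to $K$. Since $\tau$ is
invertible, it suffices to show that $\mathrm{id}_A\otimes\varphi$ induces an
isomorphism on $KK^K_*(\C,-)$.

\textbf{Step 1:} For each $W$, the map $\varphi:C_0(\R)\to P_W$ is a
$KK^K$-equivalence.\\
By lemma \ref{lem:fd}, it is the tensor product of the unital inclusion
$\C\to C(X)$ with
\[
\varphi_W:C_0(\R)\to C_0(\R\times W,\End\Lambda W),\qquad
f\mapsto f(t\varepsilon+c(y)).
\]
Averaging over $K$ gives a $K$-fixed point of the compact convex set $X$, and $X$
contracts to it along line segments. So $\C\to C(X)$ is a $K$-equivariant
homotopy equivalence. Up to the Morita equivalence given by $\Lambda W$, the
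class $(\varphi_W)_*(\tau)$ is represented by the module
$C_0(\R\times W,\Lambda W)$ with the operator $\chi(t\varepsilon+c(y))$. This is
the standard cycle for the exterior product of the two classes in theorem
\ref{thm:Bott}. So it is invertible, and hence so is the class of $\varphi_W$.

\textbf{Step 2:} Passage to the limit.\\
For a compact set $L\subseteq G$, the elements of $V$ supported in $KL$ form a
Banach space for $\norm{\cdot}_\infty$, on which $K$ acts continuously. By the
Peter-Weyl theorem, the $K$-finite vectors are dense in this space. By lemma
\ref{lem:X}, the $K$-finite vectors are then dense in the separable space
$(V,\norm{\cdot}_X)$. So there are finite-dimensional $K$-invariant subspaces
$W_1\subseteq W_2\subseteq\cdots$ with dense union in $V$. As $b\mapsto f(D_b)$
is continuous, the algebras $A\otimes P_{W_n}$ increase to a dense subalgebra of
$A\otimes P$. The functor $KK^K_*(\C,-)\cong K_*(-\rtimes K)$ commutes with
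inductive limits, so the theorem follows from step 1.
\end{proof}

It remains to state the two general facts about assembly that we need. The first
is the going-down principle \cite[Theorem 1.5]{CEO04}, in the form of
\cite[Proposition 1.6]{ELPW10}. It is stated there for $j=0$, and the case $j=1$
follows by suspending $B$. The second is due to Chabert, Echterhoff and Meyer
\cite{CEM01}.

\begin{theo}[\cite{CEO04,ELPW10,CEM01}]\label{thm:general}
Let $G$ be any \lcsc group and let $A$ and $B$ be separable $G$-C$^*$-algebras.
\begin{itemize}
\item[$1)$] If $\alpha\in KK^G_j(A,B)$ induces an isomorphism
$KK^K_*(\C,A)\to KK^K_{*+j}(\C,B)$ for every compact subgroup $K$, then it
induces an isomorphism $\Ktop_*(G;A)\to\Ktop_{*+j}(G;B)$.
\item[$2)$] If $B$ is proper, then the assembly map
$\mu_B:\Ktop_*(G;B)\to K_*(B\rtimes_rG)$ is an isomorphism.
\end{itemize}
\end{theo}

We can now prove the theorem of Deprez and Li.

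\begin{theo}\label{thm:BC}
Let $G$ be a \lcsc group with a uniform embedding into a Hilbert space, and let
$A$ be a separable $G$-C$^*$-algebra. Then
\[
\mu_A:\Ktop_*(G;A)\to K_*(A\rtimes_rG)
\]
is split-injective.
\end{theo}
\begin{proof}
If $G$ is compact, then $A$ is proper over a point and $\mu_A$ is bijective.
Otherwise, take $P$ and $\beta$ from proposition \ref{pro:P} and put
$\alpha=1_A\otimes\beta\in KK^G_1(A,A\otimes P)$. Let $j_r$ denote reduced
descent. Assembly is natural for Kasparov products, so the diagram
\[
\xymatrix@C=4em{
\Ktop_*(G;A)\ar[r]^-{\mu_A}\ar[d]_{\alpha_*}
  &K_*(A\rtimes_rG)\ar[d]^{j_r(\alpha)_*}\\
\Ktop_{*+1}(G;A\otimes P)\ar[r]^-{\mu_{A\otimes P}}
  &K_{*+1}((A\otimes P)\rtimes_rG)
}
\]
commutes. The left arrow is bijective by theorem \ref{thm:compact} and part 1) of
theorem \ref{thm:general}. The algebra $A\otimes P$ is proper because $P$ is, so
the bottom arrow is bijective by part 2). Therefore
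$\alpha_*^{-1}\circ\mu_{A\otimes P}^{-1}\circ j_r(\alpha)_*$ is a left inverse of
$\mu_A$.
\end{proof}

\end{document}
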